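\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\conv}{conv}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}

\begin{document}

\title{Non-plastic renormings of separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that every separable Banach space which splits into two infinite-dimensional summands has an equivalent norm whose unit ball is not plastic: the ball admits a non-expansive self-bijection that is not an isometry. The norms can be chosen so that any two of these balls are non-expansive bijective images of each other. We also show that any two infinite-dimensional separable Banach spaces can be renormed so that the first unit ball is mapped onto the second by a non-expansive bijection.
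\end{abstract}

\section{Introduction}

A map between metric spaces is \emph{non-expansive} when its Lipschitz constant is at most one. Following S.~A.~Naimpally, Z.~Piotrowski and E.~J.~Wingler \cite{NPW}, a metric space is said to be \emph{plastic} when its only non-expansive self-bijections are isometries. Totally bounded spaces have this property, and hence so do the unit balls of finite-dimensional normed spaces.

In 2016, B.~Cascales, V.~Kadets, J.~Orihuela and E.~J.~Wingler \cite{CKOW} proved that strictly convex Banach spaces have plastic unit balls, and asked whether all Banach spaces do. Positive answers followed for $\ell_1$ \cite{KZ16}, for $\ell_1$-sums of strictly convex spaces \cite{KZ18} and for spheres made of finite-dimensional polyhedral faces \cite{AKZ}. N.~Leo \cite{Leo} settled the space $c$ and, for bijections with a continuous inverse, the space $c_0$. Later work dealt with some $C(K)$ spaces \cite{Fak}, with $\ell_\infty$ \cite{HL} and with $c_0$ in full \cite{Tang}. K.~A.~Kurik \cite{Kurik} showed that a non-expansive bijection between unit balls is an isometry as soon as it preserves the sphere. The general question was recently answered in the negative by M.~J.~Colbrook and S.~Sadeghi \cite{CS}. They constructed a non-expansive bijection from the ball of $\ell_1$ onto the ball of $c_0$, and deduced that the ball of $c_0(\ell_1)\oplus_\infty c_0$ is not plastic.

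This example is tied to the structure of $c_0$. Its ball has no extreme points, maps into it can be built one coordinate at a time, and $c_0$-sums allow a shift. It is therefore natural to ask which Banach spaces can carry a non-plastic ball, and whether an isomorphic property such as reflexivity or uniform convexifiability rules one out. In the other direction, every separable space has an equivalent strictly convex norm, and so an equivalent plastic ball.

We show that non-plastic balls occur almost everywhere in the separable theory. A Banach space is \emph{decomposable} if it is the direct sum of two closed infinite-dimensional subspaces. We prove that \emph{every decomposable separable Banach space has an equivalent norm whose unit ball is not plastic} (Theorem \ref{main}). This covers every space with an unconditional basis and all the classical infinite-dimensional separable spaces. It extends to all non-separable reflexive spaces (Theorem \ref{nonsep}). Moreover, any two of our separable balls admit non-expansive bijections in both directions, so such bijections do not preserve any isomorphic property that distinguishes two decomposable separable spaces. Indecomposable spaces exist \cite{GM}, and for them we do not obtain a self-map. What we prove for them is the version with two norms: \emph{any two infinite-dimensional separable spaces can be renormed so that there is a non-isometric non-expansive bijection from the first ball onto the second} (Theorem \ref{pairs}).

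The main difficulty comes from extreme points, which cannot be avoided in a reflexive space. The inverse of a non-expansive self-bijection is linear on the segment joining the origin to an extreme point \cite[Theorem 2.3]{CKOW}. Thus a large family of rays must be mapped isometrically, and all other points must be kept off the images of these rays. Most of the paper is devoted to this problem. Three ingredients are adapted from \cite{CS}: vectors indexed by the branches of a tree, their use in parametrizing Borel sets (Lemma \ref{borel}), and the final induction in which each step covers what the earlier ones missed. We also use the familiar idea of making a norm polyhedral on a dense subspace; see \cite{DHR}.

\section{Preliminaries and notation}

All spaces are real, and $B_X$ is the closed unit ball of $X$. We use freely that a separable Banach space has an equivalent strictly convex norm and that an infinite-dimensional Banach space contains a basic sequence. Two more results are needed.

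\begin{theorem}[\cite{OP}]\label{OP}
An infinite-dimensional separable Banach space has a biorthogonal system $(e_n,e_n^*)_{n\in\N}$ such that $\|e_n\|=1$, $\sup_n\|e_n^*\|<\infty$, the vectors $e_n$ span a dense subspace and the functionals $e_n^*$ separate points.
\end{theorem}

\begin{theorem}[{\cite[Theorems 13.7 and 15.1]{Kechris}}]\label{LS}
Every Borel subset of a Polish space is the image of a closed subset of $\N^\N$ under a continuous injection. The image of a Borel subset of a Polish space under a continuous injection into a Polish space is Borel.
\end{theorem}

A \emph{node} is a finite sequence $s=(s_1,\dots,s_n)$, where $n\ge1$, $s_1$ is a non-zero integer and $s_2,\dots,s_n\in\N$. Its \emph{level} is $\ell(s)=n$. A \emph{branch} is an infinite sequence $\alpha$ of the same kind. A node or branch is \emph{positive} if its first term is positive, and $-s$, $-\alpha$ are obtained by changing the sign of the first term. We write $s|n$ and $\alpha|n$ for initial segments, and $s\preceq\alpha$ if $s$ is an initial segment of the node or branch $\alpha$. If $\ell(s)\ge2$, then $s$ is a \emph{child} of $s^-=s|(\ell(s)-1)$. Branches carry the product topology. Finally, $t^+=\max\{t,0\}$ and $\eps_n=16^{-n}$.

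\section{The norm}\label{secnorm}

Let $X=X_1\oplus X_2$ be a separable Banach space, where each summand is either infinite-dimensional or zero. A zero summand is ignored below. Denote the projections by $\pi_1$ and $\pi_2$.

We begin with $X_1$. Index a system from Theorem \ref{OP} by the positive nodes, put $e_{-s}=-e_s$ and $e_{-s}^*=-e_s^*$, and define
\[
x_\alpha=\sum_{n=1}^\infty2^{-n}e_{\alpha|n},\qquad \xi_s=2^{\ell(s)}e_s^*\circ\pi_1 .
\]
Thus $\xi_s(x_\alpha)$ equals $1$ if $s\preceq\alpha$, equals $-1$ if $-s\preceq\alpha$, and vanishes otherwise. For fixed $x$, the numbers $\xi_s(x)$ tend to zero as $s$ runs through one level. If a sequence $(x_{\alpha^k})$ converges, then $\alpha^k|n$ is eventually constant for every $n$. Hence $\alpha\mapsto x_\alpha$ takes closed sets to closed sets. Put
\[
d_s=\sup\{|\xi_{s'}|\colon \ell(s')=\ell(s),\ s'\ne\pm s\}.
\]

Let $L$ be the set of all $x_\alpha$. Let $B_0$ be a ball of $X_1$, centred at the origin, on which $|\xi_s|\le2^{\ell(s)}/16$ for all $s$. The Minkowski functional $q$ of $\conv(B_0\cup L)$ is an equivalent norm on $X_1$. Checking on $B_0\cup L$, we get
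\begin{equation}\label{two}
|\xi_{(i)}|+|\xi_{(j)}|\le q\qquad\text{on $X_1$ for distinct $i,j\in\N$.}
\end{equation}
In particular, $q(x_\alpha)=1$. Choose numbers $c_s>0$, indexed by the positive nodes, with $\sum c_s=1/2$ and $\sum 4^{\ell(s)}c_s<\infty$. Define an equivalent norm $r$ on $X_1$ by
\[
r^2=\tfrac12q^2+\sum_s c_s(\xi_s^2+d_s^2).
\]
It is strictly convex, because the functionals $\xi_s$ separate the points of $X_1$, and $r(x_\alpha)=1$ for every $\alpha$.

On $X_2$, fix an equivalent strictly convex norm $|\cdot|$ and a normalized basic sequence, enumerated as $(u_{k,j})_{k\ge0,\,j\ge1}$. The subspaces
\[
W_k=\Big\{\sum_{j}2^{-j}a_ju_{k,j}\colon (a_j)\in\ell_\infty\Big\},\qquad k\ge0,
\]
are $\sigma$-compact and linearly independent. A $\sigma$-compact subset of $X_2$ is meagre. So we can choose, one vector at a time, a dense subspace $V$ of countable dimension for which the algebraic sum $W=V+W_0+W_1+\cdots$ is direct. The set $\{w\in W\colon|w|=1\}$ is a union of compact sets $Q_1,Q_2,\dots$. For each $m$, choose finitely many functionals of norm $1+1/m$ whose maximum exceeds $1$ on $Q_m$. Listing them all, we obtain a sequence $(f_n)$ in $X_2^*$ with
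\begin{equation}\label{facets}
|f_n|\to1,\qquad \sup_n|f_n(w)|>|w|\quad\text{for all }w\in W\setminus\{0\}.
\end{equation}

We now define two equivalent norms on $X$:
\begin{align*}
|x|&=\big(r(\pi_1x)^2+|\pi_2x|^2\big)^{1/2},\\
\|x\|&=\max\Big\{q(\pi_1x),\ |x|,\ \sup_n\big(r(\pi_1x)^2+f_n(\pi_2x)^2\big)^{1/2}\Big\}.
\end{align*}
The first is strictly convex and plays an auxiliary role. From now on, balls and Lipschitz constants refer to $\|\cdot\|$. Clearly $|x|\le\|x\|$ and $|x_\alpha|=\|x_\alpha\|=1$.

\begin{lemma}\label{norm}
\begin{enumerate}[1)]
\item If $\pi_2x\in W\setminus\{0\}$, then $|x|<\|x\|$.
\item For every $\sigma\in(0,1)$ there is a closed subspace $N$ of finite codimension in $X_2$ such that $\|x+\zeta\|\le1$ whenever $\|x\|\le1$, $|x|\le1-\sigma$, $\zeta\in N$ and $\|\zeta\|\le\sigma/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1) follows from \eqref{facets}. For item 2), let $N$ be the common kernel of the finitely many $f_n$ with $|f_n|>1+\sigma/2$. Adding $\zeta$ changes neither $q(\pi_1x)$ nor the terms containing these functionals. Every other term in the definition of $\|x+\zeta\|$ is at most $(1+\sigma/2)|x+\zeta|\le(1+\sigma/2)(1-\sigma/2)\le1$.
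\end{proof}

For the rest of the paper, let $X=X_1\oplus X_2$ and $Y=Y_1\oplus Y_2$ be two spaces normed in this way, with $X_1\ne\{0\}$ and $Y_2\ne\{0\}$. They may coincide. The symbols $x_\alpha$, $\xi_s$, $d_s$, $L$, $B_0$, $q$, $r$ refer to $X$, while $V$, $W$, $W_k$, $u_{k,j}$ refer to $Y$. Our aim is a non-expansive bijection from $B_X$ onto $B_Y$.

\section{The rays}

We first assign a point $y_\alpha\in B_Y$ to every branch. Choose non-empty closed sets $P_i\subset B_Y$, $i\in\N$, of diameter at most $\eps_1$, with two properties. The sets with odd indices cover $B_Y$. The sets with even indices lie in $\{y\in B_Y\colon|y|<1\}$ and cover each point of this set infinitely often.

For a positive node $s$ with $s_1=i$, choose $p_s\in P_i$ as follows. The point $p_{(i)}$ is arbitrary. The points attached to the children of $s$ run through a dense subset of $\{y\in P_i\colon\|y-p_s\|\le\eps_{\ell(s)}\}$, with every value repeated infinitely often. For a positive branch $\alpha$, put $p_\alpha=\lim_np_{\alpha|n}\in P_{\alpha_1}$. The next lemma is a variant of \cite[Lemma 2.1]{CS}.

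\begin{lemma}\label{borel}
For every Borel set $M\subset P_i$ there is a closed set of branches starting with $i$ which $\alpha\mapsto p_\alpha$ maps bijectively onto $M$.
\end{lemma}
\begin{proof}
Assume that $M\neq\emptyset$, and take a continuous bijection $\phi\colon D\to M$ with $D\subset\N^\N$ closed. Choose countable partitions $\mathcal P_1=\{D\},\mathcal P_2,\dots$ of $D$ into non-empty relatively clopen sets, each refining the previous one. For $n\ge2$, we require the members of $\mathcal P_n$ to have diameter at most $1/n$ and images of diameter at most $\eps_n/2$.

To each $U\in\mathcal P_n$ we attach a node $s(U)$ of level $n$ such that $\phi(U)$ lies within distance $\eps_n$ of $p_{s(U)}$. Put $s(D)=(i)$. By the choice of the points $p_s$, the members of $\mathcal P_{n+1}$ inside $U$ can be given distinct suitable children of $s(U)$. The branches consisting of attached nodes form a closed set. They correspond bijectively to the decreasing sequences $U_n\in\mathcal P_n$, hence to the points $d\in D$, and $p_\alpha=\phi(d)$ under this correspondence.
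\end{proof}

Put $E=\{y\in Y\colon|y|=\|y\|=1\}$. Choose Borel sets $E_i\subset P_i$, for odd $i$, such that $E$ is the disjoint union of all the sets $E_i$ and $-E_i$. Apply Lemma \ref{borel} to each $E_i$. Let $\calC$ consist of the resulting branches and their negatives. Both $\calC$ and
\[
K=\{0\}\cup\{tx_\alpha\colon\alpha\in\calC,\ 0<t\le1\}\subset B_X
\]
are closed.

Call a positive node $s$ \emph{live} if $s_1$ is even or $s$ is an initial segment of a branch in $\calC$. Put $v_s=(1-\eps_{\ell(s)})p_s$ if $s$ is live. Otherwise put $v_s=v_{s^-}$, or $v_s=0$ if $\ell(s)=1$. Let $v_{-s}=-v_s$, and let $\Delta_s=v_s-v_{s^-}$ for $\ell(s)\ge2$. Then
\begin{equation}\label{tail}
\|\Delta_s\|\le2\eps_{\ell(s)-1},\qquad \sum_{n>m}\|\Delta_{\alpha|n}\|\le3\eps_m .
\end{equation}
Define $y_\alpha=\lim_nv_{\alpha|n}\in B_Y$. The map $\alpha\mapsto y_\alpha$ is odd and takes $\calC$ bijectively onto $E$. If $\alpha\notin\calC$, then $|y_\alpha|<1$. If $\alpha_1$ is positive and even, then $y_\alpha=p_\alpha$.

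The factors $1-\eps_n$ were introduced for the sake of the following estimate.

\begin{lemma}\label{cube}
If $\gamma$ is a branch, $m\ge1$ and $|\theta_n|\le1$ for all $n\ge m$, then
\[
\Big\|\theta_mv_{\gamma|m}+\sum_{n>m}\theta_n\Delta_{\gamma|n}\Big\|\le1 .
\]
\end{lemma}
\begin{proof}
By convexity and symmetry, it suffices to treat finite sums with $\gamma$ positive, $\theta_m=1$ and $\theta_n=\pm1$. Write $v_n$ and $p_n$ for $v_{\gamma|n}$ and $p_{\gamma|n}$. If all the signs are positive, the sum is some $v_n$. Otherwise, let $j$ be the first index with $\theta_j=-1$. If $\gamma|j$ is not live, the sum is $v_{j-1}$. If it is live, the terms up to $j$ add up to
\[
2v_{j-1}-v_j=(1-2\eps_{j-1}+\eps_j)p_{j-1}-(1-\eps_j)(p_j-p_{j-1}).
\]
This vector has norm at most $1-\eps_{j-1}+\eps_j=1-15\eps_j$. The remaining terms contribute at most $3\eps_j$.
\end{proof}

\section{A non-expansive extension}

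We now extend $tx_\alpha\mapsto ty_\alpha$ to a non-expansive map. Off $K$, the extension must be a strict local contraction into the auxiliary norm, so that Lemma \ref{norm} lets us perturb it later. We obtain it as a convex combination of many extensions, each of which does this near one point.

For a Lipschitz map $F\colon B_X\to Y$, let $\|F\|_{\mathrm L}$ be the sum of its supremum norm and its Lipschitz constant. Let $\calA$ consist of those $F$ for which $\pi_2F$ is a $\|\cdot\|_{\mathrm L}$-limit of Lipschitz maps with values in $V$. This is a closed linear space, stable under multiplication by real Lipschitz functions.

A vector $u\in B_X$ has \emph{type} $\lambda\in[0,1]$ if $\pi_1u\in\lambda\conv L+(1-\lambda)B_0$. Every $u$ with $\|u\|<1$ has a type, and $x_\gamma$ has type $1$. The \emph{speed} of a map $F$ along $u$ is the supremum over $z\in X$ of the Lipschitz constants of $h\mapsto F(z+hu)$. The speed \emph{near} $z_0$ is defined using only segments in a neighbourhood of $z_0$, which must not depend on $u$. If the values are measured in $|\cdot|$, we speak of \emph{auxiliary speed}. Moving in small steps along the components of $\pi_1u$ gives the following.

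\begin{enumerate}
\item[$(*)$] Suppose that $F(z)$ depends only on $\pi_1z$, and that $F$ has speed at most $c$ along every $x_\gamma$ and at most $C$ along every vector of $B_0$. Then its speed along a vector of type $\lambda$ is at most $c\lambda+C(1-\lambda)$. The same holds near a point, and for auxiliary speed.
\end{enumerate}

A map $F\colon X\to Y$ is \emph{admissible} if it satisfies three conditions:
\begin{itemize}
\item $F(tx_\alpha)=ty_\alpha$ for all $\alpha$ and all $t\in[0,1]$;
\item its restriction to $B_X$ belongs to $\calA$;
\item for some $C$, its speed along every vector of type $\lambda$ is at most $1+C(1-\lambda)$.
\end{itemize}
It is \emph{slow at $z_0$} if, for some $\sigma>0$ and $C$, its auxiliary speed near $z_0$ along every vector of type $\lambda$ is at most $1-\sigma+C(1-\lambda)$.

For any node $s$, and for $\ell(s)\ge2$ respectively, define
\[
\chi_s=(\xi_s-d_s)^+,\qquad \psi_s=\Big(\xi_s-\sup_{s'}|\xi_{s'}|\Big)^+,
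\]
where $s'$ runs through the other children of $s^-$. At any point, at most one $\chi_s$ on each level is positive, and at most one $\psi_s$ among the children of each node is positive. A move along $x_\gamma$ changes only one pair $\pm\xi_s$ on each level. By $(*)$, the speeds of $\chi_s$ and $\psi_s$ along a vector of type $\lambda$ are at most
\begin{equation}\label{speed}
\lambda+(1-\lambda)2^{\ell(s)}/8 .
\end{equation}

Fix a level $m$. Put $w_s=v_s$ if $\ell(s)=m$, and $w_s=\Delta_s$ if $\ell(s)>m$. For a function $\tau\ge0$ on $X$ and nodes $a\preceq s$ with $\ell(a)=m$, let
\[
\varphi_s[\tau]=\min\{\tau,\psi_{s|(m+1)},\dots,\psi_s\},\qquad H_a[\tau]=\sum_{s\succeq a}\varphi_s[\tau]\,w_s ,
\]
with $\varphi_a[\tau]=\tau$. At any point, the nodes with non-zero coefficients in $H_a[\tau]$ lie on one branch. If $a\preceq\alpha$, $t\ge0$ and $\tau(tx_\alpha)=t$, then $H_a[\tau](tx_\alpha)=ty_\alpha$.

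The maps built below are sums of the vectors $w_s$ with non-negative coefficients. These coefficients vanish at the origin and have Lipschitz constants $O(2^{\ell(s)})$, and at each point at most five on each level are non-zero. So the part of level $n$ has norm $\|\cdot\|_{\mathrm L}$ bounded by a constant times $2^n\sup_{\ell(s)=n}\|w_s\|$. By \eqref{tail}, we can discard the high levels and replace the remaining vectors $\pi_2w_s$ by nearby vectors of $V$, with an arbitrarily small error. Hence such a map belongs to $\calA$.

Along any line, such a map is the integral of its termwise derivative, by Fubini's theorem. A non-negative function has derivative zero wherever it vanishes and is differentiable. Thus, almost everywhere on a line, the derivative of $H_a[\tau]$ is a sum along one branch, as in Lemma \ref{cube}.

\begin{lemma}\label{basic}
Let $\tau_a$, $\ell(a)=m$, be functions such that $0\le\tau_a\le\chi_a$ and $\tau_a(tx_\alpha)=t$ for $\alpha\succeq a$ and $t\in[0,1]$. Suppose that their speeds along vectors of type $\lambda$ are at most $1+C(1-\lambda)$. Then $\sum_aH_a[\tau_a]$ is admissible. If all the $\tau_a$ are constant on one neighbourhood of $z_0$, it is slow at $z_0$.

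In particular, $G_m=\sum_{\ell(a)=m}H_a[\chi_a]$ is admissible. The speed of $G_1$ along vectors of type $\lambda$ is at most $1-(1-\lambda)/2$.
\end{lemma}
\begin{proof}
At most one $\tau_a$ is positive at any point. So the derivative along a vector of type $\lambda$ has the form $\sum_{n\ge m}\theta_nw_{\gamma|n}$. By \eqref{speed}, we can write $\theta_n=\theta_n'+\theta_n''$ with $|\theta_n'|\le1$ and $|\theta_n''|\le(C+2^n)(1-\lambda)$. The first parts contribute at most $1$ by Lemma \ref{cube}. The second parts contribute at most a constant times $1-\lambda$ by \eqref{tail}. If $\theta_m=0$, the first parts contribute at most $3\eps_m<1/2$.

For $G_1$, we can take $|\theta'_n|\le\lambda$ and $|\theta''_n|\le(1-\lambda)2^n/8$. This gives the bound $\lambda+(1-\lambda)(\frac14+\frac1{14})$.
\end{proof}

The next lemma is a way of flattening the functions $\chi_a$ near a point.

\begin{lemma}\label{flatten}
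Let $g_a$, $\ell(a)=m$, be functions such that $g_a(tx_\alpha)=t$ for $\alpha\succeq a$ and $t\in[0,1]$. Suppose that their speeds along vectors of type $\lambda$ are at most $1+C(1-\lambda)$. If $\sup_ag_a(z_0)<\sup_a\chi_a(z_0)$, then some admissible map is slow at $z_0$.
\end{lemma}
\begin{proof}
Put $\tau_a=\min\{\chi_a,\max\{g_a,\kappa\}\}$, with $\kappa\ge0$ chosen as follows. If all the $\chi_a$ vanish at $z_0$, take $\kappa=0$. The $g_a$ are uniformly Lipschitz, so all the $\tau_a$ vanish near $z_0$. If $\chi_b(z_0)>0$, take $\kappa\geq0$ strictly between $g_b(z_0)$ and $\chi_b(z_0)$. Near $z_0$, we then have $\tau_b=\kappa$ and $\tau_a=0$ for $a\ne b$. In both cases Lemma \ref{basic} applies.
\end{proof}

We now go through the points of $B_X\setminus K$, according to the number of elements of $L$ needed to represent their first component.

\begin{lemma}\label{case3}
If $x=\pi_1z_0$ is not a linear combination of two elements of $L$, then some admissible map is slow at $z_0$.
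\end{lemma}
\begin{proof}
For each $m$, choose nodes $a$ and $b\ne\pm a$ of level $m$ with $\xi_a(x)\ge\xi_b(x)=d_a(x)$. Choose branches $\alpha\succeq a$ and $\beta\succeq b$, and put $x^m=\xi_a(x)x_\alpha+\xi_b(x)x_\beta$.

Suppose that $\xi_s(x)=\xi_s(x^m)$ for all $m$ and all $s$ with $\ell(s)\le m$. Then at most two positive nodes on each level have $\xi_s(x)\ne0$, and $\xi_s(x)$ is the sum of the corresponding values over the children of $s$. The number of such nodes cannot decrease with the level, so it is eventually constant. From then on, each of them passes its value to a single child. Therefore some linear combination of two elements of $L$ has the same coordinates as $x$ on all high levels, and hence on all levels. It must equal $x$, contrary to the assumption.

So there are $m$ and $s$ with $\ell(s)\le m$ and $\delta=\xi_s(x-x^m)\ne0$. Replacing $s$ by $-s$ if necessary, we may assume that $\delta>0$. With the $a,b,\alpha,\beta$ of this level, put
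\[
\eta=\xi_a+\xi_b+\xi_s-\xi_s(x_\alpha)\xi_a-\xi_s(x_\beta)\xi_b .
\]
The number $\eta(x_\gamma)$ depends only on $c=\gamma|m$; call it $\eta_c$. We have $\eta_a=\eta_b=1$, and $\eta_c=\xi_s(x_\gamma)$ for $c\ne\pm a,\pm b$. Thus $|\eta_c|\le1$ for all $c$. Also, $\eta(x)=\xi_a(x)+\xi_b(x)+\delta$.

Define $g_c=\xi_c-|\eta-\eta_c\xi_c|$ for $\ell(c)=m$. Along $x_\gamma$, only the first term changes if $\gamma\succeq\pm c$, and only the second changes otherwise. So $g_c$ has speed at most $1$ along $x_\gamma$, and $g_c(tx_\gamma)=t$ for $\gamma\succeq c$. Finally,
\[
g_c(z_0)\le2\xi_a(x)-\eta(x)=\chi_a(z_0)-\delta .
\]
The claim follows from $(*)$ and Lemma \ref{flatten}.
\end{proof}

The next case is the essential one. If $\|y_\alpha-y_\beta\|=2$, then every non-expansive extension is isometric on the segment $[x_\alpha,x_\beta]$. Nothing can be gained there in the norm $\|\cdot\|$, and we have to use the strict convexity of $|\cdot|$.

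\begin{lemma}\label{case2}
If $\pi_1z_0=tx_\alpha+t'x_\beta$, where $t,t'>0$ and $\beta\ne\pm\alpha$, then some admissible map is slow at $z_0$.
\end{lemma}
\begin{proof}
Put $\kappa_1=t'^2/(t+t')^2$ and $\kappa_2=t^2/(t+t')^2$. Since $\beta\ne-\alpha$, we cannot have $y_\alpha=-y_\beta\in E$. By strict convexity, the vectors
\[
(1-\kappa_1)y_\alpha-\kappa_1y_\beta\qquad\text{and}\qquad(1-\kappa_2)y_\beta-\kappa_2y_\alpha
\]
have auxiliary norm less than $1$. Choose $m$ so large that both norms are less than $1-7\eps_m$ and the nodes $a=\alpha|m$, $b=\beta|m$ satisfy $b\ne\pm a$.

Let $\rho(\mu,\nu)=\mu^2/(\mu+\nu)$ for $\mu,\nu\ge0$, with $\rho(0,0)=0$. This function is Lipschitz, $\rho(\mu,0)=\mu$, and
\[
\partial_1\rho=1-\frac{\nu^2}{(\mu+\nu)^2},\qquad \partial_2\rho=-\frac{\mu^2}{(\mu+\nu)^2}.
\]
For nodes $c\ne\pm a,\pm b$ of level $m$, define $\chi_c'$ like $\chi_c$, but omit $\pm a$ and $\pm b$ from the supremum $d_c$. Put
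\begin{align*}
G={}&\sum_{s\succeq a}\rho\big(\varphi_s[\xi_a^+],\xi_b^+\big)w_s+\sum_{s\succeq b}\rho\big(\varphi_s[\xi_b^+],\xi_a^+\big)w_s\\
&+H_{-a}[\xi_{-a}^+]+H_{-b}[\xi_{-b}^+]+\sum_{c\ne\pm a,\pm b}H_c[\chi'_c].
\end{align*}
Then $G(hx_\gamma)=hy_\gamma$ for all $\gamma$ and all $h\ge0$.

Let us show that $G$ has speed at most $1$ along $x_\gamma$. If $\gamma|m\ne\pm a,\pm b$, only the last sum changes, and Lemma \ref{cube} applies. Now let $\gamma|m=\pm a$; the case of $\pm b$ is symmetric. Where $\xi_a<0$, only $H_{-a}$ changes, and Lemma \ref{cube} applies again. Where $\xi_a>0$, only the first two sums change. Put $\kappa=(\xi_b^+)^2/(\xi_a+\xi_b^+)^2$. Since $\varphi_s[\xi_a^+]\le\xi_a$, the coefficients of the first sum have derivatives of modulus at most $1-\kappa$. In the second sum, the numbers $\varphi_s[\xi_b^+]\le\xi_b^+$ stay constant, so the coefficients have derivatives of modulus at most $\kappa$. Applying Lemma \ref{cube} to each sum gives the bound $(1-\kappa)+\kappa=1$. By $(*)$, the map $G$ is admissible.

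Near $z_0$, the derivative of $G$ along $x_\gamma$ with $\gamma|m=\pm a$ is $\pm((1-\kappa)v_a-\kappa v_b)$ plus terms of total norm at most $3\eps_m$. It is therefore within $6\eps_m$ of $\pm((1-\kappa)y_\alpha-\kappa y_\beta)$, and $\kappa$ is close to $\kappa_1$. So the auxiliary speed near $z_0$ is at most $1-\eps_m$. The same holds if $\gamma|m=\pm b$.

For the remaining $\gamma$ we use $G_m$. Near $z_0$, we have $\chi_a=(\xi_a-\xi_b)^+$ and $\chi_b=(\xi_b-\xi_a)^+$, and all other $\chi_c$ of level $m$ vanish. Hence $G_m$ has speed zero near $z_0$ along these $x_\gamma$. By $(*)$, the admissible map $(G+G_m)/2$ is slow at $z_0$.
\end{proof}

\begin{lemma}\label{case1}
If $z_0\in B_X\setminus K$ and $\pi_1z_0=tx_\alpha$ with $t\ge0$, then some admissible map is slow at $z_0$.
\end{lemma}
\begin{proof}
Note that $t\le1$. Suppose first that $\pi_2z_0\ne0$. The function
\[
g(z)=1-\big((1-r(\pi_1z))^2+|\pi_2z|^2\big)^{1/2}
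\]
is $1$-Lipschitz and satisfies $g(hx_\gamma)=h$ for $h\in[0,1]$. Moreover, $g(z_0)<t=\chi_{\alpha|1}(z_0)$. So Lemma \ref{flatten} applies with $m=1$ and $g_a=g$.

If $\pi_2z_0=0$, then $t>0$ and $\alpha\notin\calC$, so $|y_\alpha|<1$. Near $z_0$, we have $G_m=H_{\alpha|m}[\chi_{\alpha|m}]$. By \eqref{tail}, its auxiliary speed there along any $x_\gamma$ is at most $|y_\alpha|+6\eps_m$. By $(*)$, the map $G_m$ is slow at $z_0$ for large $m$.
\end{proof}

Call a map $F\colon B_X\to Y$ \emph{strict at $z_0$} if there is $\sigma\in(0,1)$ such that $|F(z)-F(z')|\le(1-\sigma)\|z-z'\|$ for all $z,z'\in B_X$ near $z_0$. We can now put the pieces together.

\begin{lemma}\label{extension}
There is a non-expansive map $F_0\in\calA$ which is strict at every point of $B_X\setminus K$ and satisfies $F_0(tx_\alpha)=ty_\alpha$ for all $\alpha$ and all $t\in[0,1]$.
\end{lemma}
\begin{proof}
Since $L$ is symmetric, the last three lemmas cover every point of $B_X\setminus K$. By separability, there are countably many open balls $U_k$ covering $B_X\setminus K$, admissible maps $\Phi_k$, and constants $\sigma_k\in(0,1)$ and $C_k\ge1$ with the following property. Along vectors of type $\lambda$, the speed of $\Phi_k$ is at most $1+C_k(1-\lambda)$, and its auxiliary speed in $U_k$ is at most $1-\sigma_k+C_k(1-\lambda)$. Choose $\eta_k>0$ with $\sum\eta_kC_k\le1/4$, and put
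\[
F_0=\Big(1-\sum_k\eta_k\Big)G_1+\sum_k\eta_k\Phi_k .
\]
The series converges in $\|\cdot\|_{\mathrm L}$, so $F_0\in\calA$. The weight of $G_1$ is at least $1/2$. By Lemma \ref{basic}, the speed of $F_0$ along a vector of type $\lambda$ is at most $1-\frac14(1-\lambda)+\frac14(1-\lambda)=1$. In the same way, its auxiliary speed in $U_k$ is at most $1-\eta_k\sigma_k$. It remains to recall that every vector of the open unit ball has a type.
\end{proof}

\section{The bijection}

The map $F_0$ takes $K$ bijectively onto $\{y\in B_Y\colon|y|=\|y\|\}$. We will modify it so that $B_X\setminus K$ is taken bijectively onto
\[
O=\{y\in B_Y\colon|y|<\|y\|\}.
\]
For $k\ge0$, put $R_k=\{y\in Y\colon\pi_2y\in(V+W_k)\setminus V\}$. These sets are Borel and pairwise disjoint. By Lemma \ref{norm}, we have $R_k\cap B_Y\subset O$.

\begin{lemma}\label{inject}
Let $F\in\calA$ be non-expansive and strict at every point of a relatively open set $U\subset B_X$, and let $k\ge0$. Then there is a non-expansive map $F'\in\calA$ which agrees with $F$ outside $U$, is strict wherever $F$ is, and maps $U$ injectively into $R_k$.
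\end{lemma}
\begin{proof}
Let $\omega_1$ be the constant function $1$, and let $\omega_2,\omega_3,\dots\in B_{X^*}$ separate the points of $X$. The map
\[
T(z)=\sum_j2^{-j}\omega_j(z)u_{k,j}
\]
belongs to $\calA$ and takes values in $W_k\setminus\{0\}$. For $c>0$, the vector $cT(z)$ determines both $c$ and $z$.

Cover $U$ by relatively open balls $U_j$, $j\in\N$, such that the ball $3U_j$ with the same centre and three times the radius lies in $U$, and
\[
|F(z)-F(z')|\le(1-\sigma_j)\|z-z'\|\qquad(z,z'\in3U_j)
\]
for some $\sigma_j\in(0,1)$. Take Lipschitz functions $\mu_j\colon B_X\to[0,1]$ equal to $1$ on $U_j$ and to $0$ outside $2U_j$. Put $\lambda_j=\mu_j\prod_{i<j}(1-\mu_i)$. At each point only finitely many $\lambda_j$ are non-zero, and $\sum\lambda_j=1$ on $U$.

Let $N_j\subset Y_2$ be given by Lemma \ref{norm} for $\sigma_j$. As $V$ is dense in $Y_2$, there is a bounded finite-rank projection $\Pi_j$ of $Y_2$ with kernel $N_j$ and range in $V$. Since $F\in\calA$, we can choose a Lipschitz map $\Psi_j\colon B_X\to V$ and a number $c_j>0$ such that
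\[
S_j=\lambda_j\,(I-\Pi_j)(\Psi_j+c_jT-\pi_2F)
\]
satisfies $\|S_j\|_{\mathrm L}\le2^{-j-2}\sigma_j$. This map belongs to $\calA$ and takes values in $N_j$.

By Lemma \ref{norm}, applied to difference quotients, the map $F+2^{j+1}S_j$ is non-expansive on $3U_j$. It equals $F$ outside $2U_j$. So it is locally non-expansive on the convex set $B_X$, and hence non-expansive. Put $S=\sum_jS_j$ and $F'=F+S$. The map $F+2S=\sum_j2^{-j}(F+2^{j+1}S_j)$ is non-expansive, and $F'$ is the average of it and $F$. Therefore $F'$ is non-expansive and strict wherever $F$ is. It belongs to $\calA$ and agrees with $F$ outside $U$. For $z\in U$, we have
\[
\pi_2F'(z)=\sum_j\lambda_j(z)\Big(\Pi_j\pi_2F(z)+(I-\Pi_j)\big(\Psi_j(z)+c_jT(z)\big)\Big).
\]
This vector lies in $V+cT(z)$, where $c=\sum_j\lambda_j(z)c_j>0$. Hence $F'(z)\in R_k$, and $F'(z)$ determines $z$.
\end{proof}

The points missed by such perturbations will be covered by the vectors $x_\alpha$ with $\alpha_1$ positive and even.

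\begin{theorem}\label{bijection}
There is a non-expansive bijection $F\colon B_X\to B_Y$ which is not an isometry.
\end{theorem}
\begin{proof}
For $k\ge1$, put
\[
L_k=\{x_\alpha\colon\alpha_1=2k\},\qquad D_k=\{z\in B_X\colon\xi_{(2k)}(z)>1/2\}.
\]
The sets $D_k$ are relatively open and do not meet $K$. They are pairwise disjoint by \eqref{two}. We have $L_k\subset D_k$, and $\bigcup_kL_k$ is closed. Let $D_0=B_X\setminus(K\cup\bigcup_{k\ge1}D_k)$.

Apply Lemma \ref{inject} to $F_0$, with index $0$ and $U=B_X\setminus(K\cup\bigcup_kL_k)$. Call the result $F_1$, and put $Z_0=F_1(D_0)\subset R_0$ and $M_0=\emptyset$. The set $Z_0$ is Borel by Theorem \ref{LS}.

Suppose that $k\ge1$, and that $F_k$ and Borel sets $Z_j$, $M_j$ for $j<k$ have been defined. Put
\[
M_k=(P_{2k}\cap O)\setminus\Big(\bigcup_{j\ge k}R_j\cup\bigcup_{j<k}(Z_j\cup M_j)\Big).
\]
By Lemma \ref{borel}, there is a closed set $A_k\subset L_k$ which $F_0$ maps bijectively onto $M_k$. Apply Lemma \ref{inject} to $F_k$, with index $k$ and $U=D_k\setminus A_k$. Call the result $F_{k+1}$, and put $Z_k=F_{k+1}(D_k\setminus A_k)\subset R_k$. This set is again Borel.

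At each point, the sequence $(F_k)$ is eventually constant. Its limit $F$ is non-expansive and agrees with $F_0$ on $K$ and on every $A_k$. In particular, $F(0)=0$, so $F(B_X)\subset B_Y$. The sets
\[
K,\qquad D_0,\qquad D_k\setminus A_k,\qquad A_k\qquad(k\ge1)
\]
partition $B_X$. The map $F$ takes them bijectively onto $B_Y\setminus O$, $Z_0$, $Z_k$ and $M_k$, respectively. These images are pairwise disjoint, since $Z_j\subset R_j\cap O$ and by the definition of $M_k$. So $F$ is injective.

Let $y\in O$. It belongs to at most one $R_j$. Since $|y|<1$, it belongs to infinitely many $P_{2k}$. Choose such a $k$ with $y\notin\bigcup_{j\ge k}R_j$. Then $y$ lies in $M_k$ or in an earlier $Z_j$ or $M_j$. So $F$ is surjective.

Finally, $\{y\in O\colon\|y\|<1\}$ is a non-empty open subset of $Y$, while $\bigcup_jR_j\subset Y_1+W$ is meagre. Hence some $y\in O$ with $\|y\|<1$ lies in no $R_j$. It must lie in some $M_k$, so it is the image of a unit vector. Thus $F$ is not an isometry.
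\end{proof}

The announced results follow by choosing the summands.

\begin{theorem}\label{main}
Every decomposable separable Banach space has an equivalent norm whose unit ball is not plastic. These norms can be chosen so that, for any two such spaces $X$ and $Y$, there is a non-isometric non-expansive bijection from $B_X$ onto $B_Y$.
\end{theorem}
\begin{proof}
Split each space into two infinite-dimensional summands and give it the norm of Section \ref{secnorm}. Theorem \ref{bijection} applies to every ordered pair of these spaces, including the pairs with $X=Y$.
\end{proof}

\begin{theorem}\label{pairs}
Any two infinite-dimensional separable Banach spaces $X$ and $Y$ have equivalent norms for which there is a non-isometric non-expansive bijection from $B_X$ onto $B_Y$. The norm on each space does not depend on the other space.
\end{theorem}
\begin{proof}
Apply Theorem \ref{bijection} with $X_1=X$, $X_2=\{0\}$, $Y_1=\{0\}$ and $Y_2=Y$.
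\end{proof}

\begin{theorem}\label{nonsep}
A Banach space with a complemented decomposable separable subspace has an equivalent norm whose unit ball is not plastic. This applies to every non-separable weakly compactly generated space, and in particular to every non-separable reflexive space.
\end{theorem}
\begin{proof}
Write the space as $X\oplus Z$, with $X$ decomposable and separable. Norm $X$ as in Theorem \ref{main} and give $X\oplus Z$ the maximum norm. If $F$ is a non-isometric non-expansive self-bijection of $B_X$, then $(x,z)\mapsto(F(x),z)$ is one of $B_X\times B_Z$.

In a weakly compactly generated space, every separable subspace lies in a complemented separable subspace \cite{AL}. In the non-separable case, the complement is again non-separable and weakly compactly generated. Splitting off an infinite-dimensional separable summand twice gives the required $X$.
\end{proof}

\begin{thebibliography}{99}

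\bibitem{NPW} S.~A.~Naimpally, Z.~Piotrowski and E.~J.~Wingler, \emph{Plasticity in metric spaces}, J. Math. Anal. Appl. 313 (2006), 38--48.

\bibitem{CKOW} B.~Cascales, V.~Kadets, J.~Orihuela and E.~J.~Wingler, \emph{Plasticity of the unit ball of a strictly convex Banach space}, RACSAM 110 (2016), 723--727.

\bibitem{KZ16} V.~Kadets and O.~Zavarzina, \emph{Plasticity of the unit ball of $\ell_1$}, Visnyk V.~N.~Karazin Kharkiv Nat. Univ. Ser. Math. Appl. Math. Mech. 83 (2016), 4--9.

\bibitem{KZ18} V.~Kadets and O.~Zavarzina, \emph{Nonexpansive bijections to the unit ball of the $\ell_1$-sum of strictly convex Banach spaces}, Bull. Aust. Math. Soc. 97 (2018), 285--292.

\bibitem{AKZ} C.~Angosto, V.~Kadets and O.~Zavarzina, \emph{Non-expansive bijections, uniformities and polyhedral faces}, J. Math. Anal. Appl. 471 (2019), 38--52.

\bibitem{Leo} N.~Leo, \emph{Plasticity of the unit ball of $c$ and $c_0$}, J. Math. Anal. Appl. 507 (2022), 125718.

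\bibitem{Fak} M.~Fakhoury, \emph{Plasticity of the unit ball of some $C(K)$ spaces}, J. Math. Anal. Appl. 530 (2024), 127688.

\bibitem{HL} R.~Haller and N.~Leo, \emph{Plasticity of the unit ball of the real Banach space $\ell_\infty$}, arXiv:2607.04892 (2026).

\bibitem{Tang} J.~Tang, \emph{Plasticity of the closed unit ball of real $c_0$}, arXiv:2611.38716 (2026).

\bibitem{Kurik} K.~A.~Kurik, \emph{Non-expansive maps between unit balls that send the sphere onto the sphere are linear isometries}, arXiv:2610.28111 (2026).

\bibitem{CS} M.~J.~Colbrook and S.~Sadeghi, \emph{A separable Banach space with a nonplastic unit ball}, arXiv:2612.12098 (2026).

\bibitem{GM} W.~T.~Gowers and B.~Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem{DHR} S.~Dantas, P.~H\'ajek and T.~Russo, \emph{Smooth and polyhedral norms via fundamental biorthogonal systems}, arXiv:2201.03379 (2022).

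\bibitem{OP} R.~I.~Ovsepian and A.~Pe\l czy\'nski, \emph{On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$}, Studia Math. 54 (1975), 149--159.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{AL} D.~Amir and J.~Lindenstrauss, \emph{The structure of weakly compact sets in Banach spaces}, Ann. of Math. 88 (1968), 35--46.

\end{thebibliography}

\end{document}
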